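\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\one}{{\mathbf 1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\prox}{prox}

\begin{document}

\title[Wiener's lemma for convex systems]{Wiener's lemma for convex systems on graphs: polynomial control on error bounds, projections and iterations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a matrix with off-diagonal decay, stability in one space $\ell^p$ implies stability in all of them, and the inverse inherits the decay. These principles concern problems with at most one solution. In this paper, we extend them to convex systems on graphs, whose solution sets may be of infinite dimension and codimension. We prove that an error bound in one $\ell^p$, $1\le p\le\infty$, implies an error bound in every $\ell^q$. For matrices in Beurling algebras, the constants are related polynomially, independently of the size of the graph. For constraints of finite range, the equivalence holds exactly on graphs of subexponential growth. We then prove a Wiener lemma for the least squares projection onto the solution set: the correction is dominated pointwise by a localized matrix applied to the residual. In particular, a localized matrix with closed range in one $\ell^p$ has closed range in all of them and has a localized pseudo-inverse. Finally, for composite convex minimization on a network, we show that quadratic growth is equivalent to linear convergence of the proximal gradient method in any $\ell^p$, including the maximum norm. No uniqueness, strong convexity or independence of constraints is assumed.
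\end{abstract}

\maketitle

\section{Introduction}

The agents of a spatially distributed network are the vertices of a large graph $\cG=(V,E)$, and their interaction is recorded by a matrix $A=(a(\lambda,\mu))_{\lambda,\mu\in V}$ whose entries decay with the distance between $\lambda$ and $\mu$. Spectral and variational methods give estimates in $\ell^2$. A guarantee for each individual agent is an estimate in $\ell^\infty$ \cite{CJS}. Comparing the two norms directly costs a factor $(\#V)^{1/2}$, and a basic task in the analysis of such networks is to remove this factor.

For injective linear problems this is well understood. The stability inequality
\begin{equation}\label{stab}
\gamma\|x\|_p\le\|Ax\|_p,\quad x\in\ell^p,
\end{equation}
holds for all exponents as soon as it holds for one \cite{ABK,SS09,Tessera}. Shin and Sun \cite{SS19} introduced Beurling algebras $\cB_{r,\alpha}$ on graphs and obtained polynomial control on stability bounds, inverses and powers of matrices in these algebras. Weighted versions are due to Fang, Shin and Sun \cite{FSS}, and a Wiener lemma for strictly monotone nonlinear maps is due to Sun \cite{Sun14}.

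Many problems on networks have a large set of solutions. Examples are flow conservation, redundant signal representation, capacity constraints, and minimization of a cost that is not strongly convex. We treat them as {\em convex systems}
\begin{equation}\label{system}
(Rx)(\lambda):=\psi_\lambda\big((Ax)(\lambda)\big)=0,\quad\lambda\in V,
\end{equation}
where each $\psi_\lambda\ge0$ is a $1$-Lipschitz function with convex sublevel sets. Let $S$ be the solution set. The counterpart of \eqref{stab} is the {\em error bound}
\begin{equation}\label{eb}
\gamma\inf_{s\in S}\|x-s\|_p\le\|Rx\|_p,\quad x\in\ell^p,
\end{equation}
and we denote the largest such $\gamma$ by $\gamma_p$. Error bounds go back to Hoffman \cite{Hoffman}, and they are the standard hypothesis for linear convergence of projection and descent methods \cite{BB,DL,LT}. For $\psi_\lambda=|\cdot|$, the condition $\gamma_p>0$ says that $A$ has closed range in $\ell^p$.

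\smallskip
In Theorem \ref{eb.thm}, we prove that positivity of $\gamma_p$ does not depend on $p\in[1,\infty]$. Suppose that $\cG$ has polynomial growth of degree $d$, that $A\in\cB_{r,\alpha}$, and that $\sigma:=\alpha-d(1-1/r)>0$. We obtain
\begin{equation}\label{intro.eb}
\frac{\gamma_p}{\gamma_q}\le C\Big(2+\frac{\|A\|_{\cB_{r,\alpha}}}{\gamma_p}\Big)^{d|1/p-1/q|/\min(\sigma,1)},
\end{equation}
with an additional logarithmic factor when $\sigma=1$. The constant $C$ is independent of the system and of the size of the graph. For $\sigma\ne1$, $p\in\{1,\infty\}$ and any $q$, the exponent cannot be lowered. The special case $\psi_\lambda=|\cdot|$, $S\cap\ell^p=\{0\}$ gives \cite[Theorem 4.1]{SS19}, with a smaller exponent and without the doubling condition. The equivalence also holds for the endpoint algebra $\cB_{1,0}$ and for the Baskakov--Gohberg--Sj\"ostrand class. For band matrices it characterizes graphs of subexponential growth, see Corollary \ref{growth.cor}. It fails without convexity, see Example \ref{nonconvex.ex}.

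The known proofs for \eqref{stab} cut a vector into local pieces and use a commutator estimate, as in the work of Sj\"ostrand \cite{Sjostrand}. This is not enough for \eqref{eb}. The error bound repairs each piece by a correction that may spread over the whole graph, and the repaired pieces do not combine to an exact solution. Nor can the commutators be treated as a perturbation, since an arbitrarily small perturbation of $A$ may destroy \eqref{eb}. Our main step, Lemma \ref{key.lem}, shows that an error bound improves itself to all slowly varying weights. We cut along the level sets of the weight, glue by convexity, and remove the remaining defect by the very weighted bound that is being proved. A continuity argument closes the loop.

\smallskip
Our second topic is the replacement for the inverse matrix. Let $Px$ be the solution closest to $x$ in $\ell^2$. In Theorem \ref{proj.thm}, we show that an error bound in any one $\ell^p$ implies
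\begin{equation}\label{intro.proj}
|(x-Px)(\lambda)|\le\frac{110}{\gamma_2}\sum_{\mu\in V}M(\lambda,\mu)(Rx)(\mu),\quad\lambda\in V,
\end{equation}
where $M$ is independent of $x$ and lies in the same Beurling algebra as $A$, with polynomially controlled norm. Moreover $Px$ is a near best approximation to $x$ in every $\ell^q$ at once. For stable linear systems, pointwise estimates of this type appear in \cite{FSS}.

The linear case of \eqref{intro.proj} gives a Wiener lemma for matrices with closed range, Corollary \ref{pinv.cor}. Its case $p=2$ is familiar from frame theory, see for instance \cite{Sun08}. The point here is that the hypothesis may be imposed at any $p$. For shift-invariant spaces such an equivalence was proved by Aldroubi, Sun and Tang \cite{AST}. Corollary \ref{frame.cor} gives a version without shift invariance.

\smallskip
Our third topic replaces powers of a matrix by iterates of the proximal gradient map $T$ of a convex cost on the network. In the Euclidean norm, the relations among quadratic growth, error bounds and linear convergence are known \cite{DL,LT,NNG}. Locality of solutions has been established under hypotheses that force the solution to be locally unique: strong convexity in \cite{BRSWP,RT}, and strong second order sufficiency together with linear independence of constraints in \cite{SAZ}. Emirov, Song and Sun \cite{ESS} proved exponential convergence in all $\ell^p$ for a divide-and-conquer algorithm on graphs of polynomial growth, again for strongly convex costs.

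In Theorem \ref{iter.thm}, we show that quadratic growth is necessary and sufficient for linear convergence of $T^n$ in any given $\ell^p$. If $c^2$ is the quadratic growth constant, then
\begin{equation*}
|(T^nx-T^\infty x)(\lambda)|\le Cc^{-2}e^{-c^2n/C}\sum_{\mu\in V}M(\lambda,\mu)|(x-Tx)(\mu)|
\end{equation*}
for a minimizer $T^\infty x$. Thus every agent converges at a rate of the same order as the Euclidean one, and its error is governed by nearby residuals.

\smallskip
Several tools below are adapted from classical sources. Conjugation by weights goes back to Combes and Thomas \cite{CT}. The passage from weights to other exponents follows the extrapolation method of Rubio de Francia \cite{RdF}. The continuity argument is modelled on the perturbation theory of the reduced minimum modulus \cite[Chapter IV]{Kato}, and the convergence proof is a weighted form of the Fej\'er monotonicity argument \cite{BB}. To our knowledge, the independence of $p$ in \eqref{eb} is new when solutions are not unique, outside the shift-invariant linear setting.

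\smallskip
Section \ref{prelim.sec} fixes the setting. Section \ref{env.sec} constructs the matrices $M$ and the associated weights. Sections \ref{eb.sec}, \ref{proj.sec} and \ref{iter.sec} treat error bounds, projections and iterations respectively.

\smallskip
Notation: $p'$ is the exponent conjugate to $p$, $t_+=\max(t,0)$, and $\one_U$ is the indicator of a set $U$. Scalar functions on $V$ act by multiplication, and $[A,\chi]=A\chi-\chi A$. Inequalities between functions on $V$ are pointwise. Unless stated otherwise, $C$ is a constant that depends only on the parameters $d,D,r,\alpha$ below. Numerical constants have not been optimized.

\section{Preliminaries on convex systems on graphs}\label{prelim.sec}

In this section, we describe the graphs, matrices and systems under consideration.

Throughout, $\cG=(V,E)$ is a connected simple graph of bounded degree, finite or infinite, with geodesic distance $\rho$ and closed balls $B(\lambda,t)$. It has {\em polynomial growth} if there are $d\ge1$ and $D>0$ with
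\begin{equation}\label{poly}
\#B(\lambda,t)\le D(t+1)^d,\quad\lambda\in V,\ t\ge0.
\end{equation}
It has {\em subexponential growth} if $\sup_\lambda\sum_\mu e^{-b\rho(\lambda,\mu)}<\infty$ for every $b>0$.

Each vertex carries real Hilbert spaces $X_\lambda$ and $Y_\lambda$; complex spaces are regarded as real. A vector $x=(x(\lambda))_{\lambda\in V}$ with values in either family belongs to $\ell^p$ if the scalar function $|x|$ does. The entries of a matrix $A$ are bounded operators $a(\lambda,\mu):X_\mu\to Y_\lambda$, with norms $|a(\lambda,\mu)|$. Put
$$H(\lambda,\mu)=\max\big(|a(\lambda,\mu)|,|a(\mu,\lambda)|\big).$$
We always assume that
\begin{equation}\label{tight}
\sup_\lambda\sum_\mu H(\lambda,\mu)<\infty\quad{\rm and}\quad\lim_{t\to\infty}\sup_\lambda\sum_{\rho(\lambda,\mu)>t}H(\lambda,\mu)=0.
\end{equation}
By the Schur test, $A$ and $A^*$ are bounded on every $\ell^p$.

Let $h_A(t)=\sup_{\rho(\lambda,\mu)\ge t}|a(\lambda,\mu)|$, with $\sup\emptyset=0$. On a graph satisfying \eqref{poly}, the Beurling class $\cB_{r,\alpha}$ of \cite{SS19}, where $1\le r\le\infty$ and $\alpha\ge0$, is defined by the norm
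\begin{equation}\label{bnorm}
\|A\|_{\cB_{r,\alpha}}=\big\|\big(h_A(n)(n+1)^{\alpha+(d-1)/r}\big)_{n\ge0}\big\|_{\ell^r}.
\end{equation}
Write $\sigma=\alpha-d/r'$, so that $\alpha+d/r=\sigma+d$. For $\sigma>0$ and $\kappa\ge2$, set
\begin{equation*}
N(\kappa)=\begin{cases}\kappa^{1/\min(\sigma,1)}&{\rm if}\ \sigma\ne1,\\ \kappa(\ln\kappa)^{1/r'}&{\rm if}\ \sigma=1.\end{cases}
\end{equation*}

A {\em convex system} consists of a matrix $A$ and $1$-Lipschitz functions $\psi_\lambda:Y_\lambda\to[0,\infty)$ that have convex sublevel sets and vanish at $0$. Its residual $Rx$ is given by \eqref{system}, and its solution set is the convex set
$$S=\{x\in\ell^\infty:\ Rx=0\}.$$
The condition $\psi_\lambda(0)=0$ only means that one bounded solution has been taken as the origin. We exclude the trivial case $S=\ell^\infty$.

For instance, $\psi_\lambda$ may be the distance to a closed convex set, or the positive part of a $1$-Lipschitz convex function. Taking $(Ax)(\lambda)$ to be the restriction of $x$ to $B(\lambda,L)$, we obtain every consistent family of closed convex constraints of range $L$.

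A {\em weight} is a function $w$ on $V$ with $0<\inf w\le\sup w<\infty$. Define
$$\dist_{p,w}(x)=\inf_{s\in S}\|w(x-s)\|_p,$$
and let $\gamma_{p,w}$ be the largest $\gamma\ge0$ such that $\gamma\dist_{p,w}(x)\le\|wRx\|_p$ for all $x\in\ell^p$. For $w=1$ we write $\dist_p$ and $\gamma_p$. Thus all error bounds in this paper are global ones.

Fix $\lambda_0\in V$, and let $\phi_n=(1-\rho(\cdot,\lambda_0)/n)_+$. These functions are finitely supported and increase to $1$.

\begin{prop}\label{basic.prop}
Every convex system has the following properties.
\begin{itemize}
\item[(i)] A sequence in $S$ that is bounded in $\ell^\infty$ has a subsequence converging weakly at each vertex to an element of $S$.
\item[(ii)] If $s\in S$, $x\in\ell^\infty$ and $\chi:V\to[0,1]$, then
$$R\big(s+\chi(x-s)\big)\le\one_{\{\chi>0\}}Rx+\big|[A,\chi](x-s)\big|.$$
\item[(iii)] $\limsup_n\|R(\phi_nx)\|_q\le\|Rx\|_q$ for $x\in\ell^q$ and $1\le q\le\infty$.
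\end{itemize}
\end{prop}

\begin{proof}
(i). A diagonal argument gives a subsequence $s_k$ converging weakly at each vertex to some $s\in\ell^\infty$. By dominated convergence, $(As_k)(\lambda)\to(As)(\lambda)$ weakly. The zero set of $\psi_\lambda$ is closed and convex, so $s\in S$.

(ii). We have $A(s+\chi(x-s))=(1-\chi)As+\chi Ax+[A,\chi](x-s)$. Now use the Lipschitz property of $\psi_\lambda$ and the convexity of its sublevel sets.

(iii). The entries of $[A,\phi_n]$ are bounded by $H(\lambda,\mu)\min(1,\rho(\lambda,\mu)/n)$. By \eqref{tight}, its norm on $\ell^q$ tends to zero. Apply (ii) with $s=0$.
\end{proof}

By (i) and Fatou's lemma, the infimum defining $\dist_{p,w}(x)$ is attained for $x\in\ell^p$. Also by (i), some finitely supported vector lies outside $S$. Hence $\gamma_{p,w}<\infty$.

\section{Envelopes of matrices with off-diagonal decay}\label{env.sec}

In this section, we isolate the only property of the graph and the matrix that is needed later, and we verify it for the usual decay classes.

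A bounded function $m\ge0$ on $V$ is {\em $\epsilon$-flat} if
\begin{equation*}
\sum_\mu H(\lambda,\mu)|m(\mu)-m(\lambda)|\le\epsilon\,m(\lambda),\quad\lambda\in V.
\end{equation*}
An {\em $(\epsilon,K)$-envelope} of $A$ is a symmetric scalar matrix $M$ with nonnegative entries and $\epsilon$-flat columns such that
$$M(\lambda,\lambda)\ge1\quad{\rm and}\quad\sum_\mu M(\lambda,\mu)\le K,\quad\lambda\in V.$$
We call $A$ {\em admissible} if it satisfies \eqref{tight} and has, for every $\epsilon>0$, an $(\epsilon,K)$-envelope for some finite $K$. The matrices $A$ and $A^*$ have the same envelopes, and the diagonal entries of $A$ play no role in the definition of an envelope.

\begin{prop}\label{env.prop}
A matrix $A$ is admissible in each of the following cases.
\begin{itemize}
\item[(i)] $\cG$ satisfies \eqref{poly} and $A\in\cB_{r,\alpha}$ with $\sigma>0$. In this case, with $\kappa=2+\|A\|_{\cB_{r,\alpha}}/\epsilon$, there is an $(\epsilon,K)$-envelope $M$ such that
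\begin{equation}\label{env.est}
K\le CN(\kappa)^d\quad{\rm and}\quad\|M\|_{\cB_{r,\alpha}}\le CN(\kappa)^{\alpha+d/r}.
\end{equation}
\item[(ii)] $\cG$ satisfies \eqref{poly} and $A\in\cB_{1,0}$.
\item[(iii)] $\cG$ is the lattice $\ZZ^d$ and $|a(i,j)|\le h(i-j)$ for some $h\in\ell^1(\ZZ^d)$.
\item[(iv)] $\cG$ has subexponential growth and $A$ is a band matrix, that is, its entries are uniformly bounded and vanish for $\rho(\lambda,\mu)>L$. In this case one may take $M=(e^{-b\rho(\lambda,\mu)})$ with $b>0$ small.
\end{itemize}
\end{prop}

The proof is given at the end of the section. First we describe the weights generated by an $(\epsilon,K)$-envelope $M$. For $1\le p\le\infty$, let $\cW_p$ consist of all weights
\begin{equation*}
w=m_1^{\theta_1}m_2^{-\theta_2},\qquad0\le\theta_1\le1/p,\quad0\le\theta_2\le1/p',
\end{equation*}
where $m_i=Mg_i+\delta_i$ with bounded functions $g_i\ge0$ and constants $\delta_i>0$. The functions $m_i$ are $\epsilon$-flat, because flatness is preserved by sums with nonnegative coefficients. For any weight $w$, define the scalar matrix
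\begin{equation*}
\Gamma_w=\Big(H(\lambda,\mu)\Big|\frac{w(\lambda)}{w(\mu)}-1\Big|\Big)_{\lambda,\mu\in V}.
\end{equation*}

\begin{lem}\label{gamma.lem}
If $w\in\cW_p$, then $\|\Gamma_w\|_{\cB(\ell^p)}\le2\epsilon$.
\end{lem}

\begin{proof}
For given $\lambda,\mu$, put $u_i=m_i(\mu)/m_i(\lambda)$. Let $u_+$ and $u_-$ be the largest and the smallest of $1,u_1,u_2$. Both $1$ and $w(\lambda)/w(\mu)=u_1^{-\theta_1}u_2^{\theta_2}$ lie between $u_+^{-1/p}u_-^{1/p'}$ and $u_-^{-1/p}u_+^{1/p'}$. Computing the length of this interval gives
$$\Big|\frac{w(\lambda)}{w(\mu)}-1\Big|\le(u_+-u_-)^{1/p'}(u_-^{-1}-u_+^{-1})^{1/p}.$$
Now $u_+-u_-\le\sum_i|u_i-1|$ and $u_-^{-1}-u_+^{-1}\le\sum_i|u_i^{-1}-1|$. By flatness and the symmetry of $H$,
$$\sum_\mu H(\lambda,\mu)(u_+-u_-)\le2\epsilon,\qquad\sum_\lambda H(\lambda,\mu)(u_-^{-1}-u_+^{-1})\le2\epsilon.$$
The conclusion follows from H\"older's inequality, as in the Schur test.
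\end{proof}

The class $\cW_2$ is closed under $w\mapsto1/w$. The matrix $\Gamma_w$ dominates both $wAw^{-1}-A$ and $wA^*w^{-1}-A^*$ entrywise, and $w^{-1}[A,w^2]=(w^{-1}Aw-wAw^{-1})w$. Hence, for $w\in\cW_2$,
\begin{equation}\label{comm}
\begin{split}
\|w^{-1}[A,w^2]v\|_2&\le4\epsilon\|wv\|_2,\\
\|wA^*\xi\|_2&\le(\|A\|_{\cB(\ell^2)}+2\epsilon)\|w\xi\|_2.
\end{split}
\end{equation}

The next lemma shows that $\cW_p$ is large enough to detect every $\ell^q$ norm.

\begin{lem}\label{extra.lem}
Let $\theta=|1/p-1/q|$. All functions below are nonnegative.
\begin{itemize}
\item[(i)] If $q<p$ and $0\ne g\in\ell^q$, there are $w_\delta\in\cW_p$, $\delta>0$, such that $\|w_\delta g\|_p\le\|g\|_q$ and
$$\|\one_Uf\|_q\le(K+\delta\#U)^\theta\|w_\delta f\|_p$$
for all $f$ and all finite $U\subset V$.
\item[(ii)] If $q>p$ and $\|z\|_{q'}\le1$, there are $w_\delta\in\cW_p$, $\delta>0$, such that $\|z/w_\delta\|_{p'}\le1$ and
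$$\|w_\delta g\|_p\le K^\theta\|g\|_q+\delta^\theta\|g\|_p,\quad g\in\ell^p.$$
\item[(iii)] If $f,g\in\ell^2$ and $\|wf\|_2\le\|wg\|_2$ for all $w\in\cW_2$, then
$$f\le Mg\quad{\rm and}\quad\|f\|_q\le K^{|1/2-1/q|}\|g\|_q,\quad1\le q\le\infty.$$
\end{itemize}
\end{lem}

\begin{proof}
(i). We may assume $\|g\|_q=1$. The function $m=M(g^q)$ satisfies $m\ge g^q$ and $\|m\|_1\le K$. Take $w_\delta=(m+\delta)^{-\theta}$, noting that $\theta\le1/p'$. Then $w_\delta g\le g^{q/p}$ on the support of $g$, which gives the first inequality. The second is H\"older's inequality.

(ii). Take $m=M(z^{q'})$ and $w_\delta=(m+\delta)^\theta$, noting that $\theta\le1/p$. Then $z/w_\delta\le z^{q'/p'}$ on the support of $z$. Moreover $w_\delta\le m^\theta+\delta^\theta$ and $\|m^\theta g\|_p\le\|m\|_1^\theta\|g\|_q$.

(iii). The norm estimate follows by letting $\delta\to0$ in (i) if $q<2$, and in (ii) combined with duality if $q>2$. For the pointwise estimate, fix $\nu\in V$ and take $w^2=(M(\cdot,\nu)+\delta)/(Mg+\delta')$. Since $Mg\ge g$,
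$$\frac{f(\nu)^2}{(Mg)(\nu)+\delta'}\le\|wg\|_2^2\le(Mg)(\nu)+\frac{\delta}{\delta'}\|g\|_2^2.$$
Let $\delta\to0$ and then $\delta'\to0$.
\end{proof}

It remains to construct the envelopes.

\begin{proof}[Proof of Proposition \ref{env.prop}]
(i) and (ii). We treat (ii) as the case $r=1$, $\sigma=0$, and we assume $A\ne0$. If $h_A$ in \eqref{bnorm} is replaced by any nonincreasing function $k\ge0$, the resulting quantity is comparable to
\begin{equation}\label{dyadic}
k(0)+\big\|\big(2^{j(\sigma+d)}k(2^j)\big)_{j\ge0}\big\|_{\ell^r}.
\end{equation}
Thus $b_j=2^{jd}h_A(2^j)$ satisfies $\|(2^{j\sigma}b_j)_{j\ge0}\|_{\ell^r}\le C\|A\|_{\cB_{r,\alpha}}$. In particular $(b_j)$ is summable. Let $L=2^J$ with $J\ge1$, and let $\omega$ be any positive number with
$$\omega\ge\omega_J:=\sum_{j\ge0}b_j\min(1,2^{j-J}).$$
Summing over the shells $2^j\le\rho(\lambda,\mu)<2^{j+1}$ and using \eqref{poly}, we obtain \eqref{tight} and
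\begin{equation}\label{modulus}
\sum_\mu H(\lambda,\mu)\min\big(1,\rho(\lambda,\mu)/L\big)\le C\omega.
\end{equation}
Put $\beta=\sigma+d+1$ and $M(\lambda,\mu)=k(\rho(\lambda,\mu))$, where
$$k(t)=(1+t/L)^{-\beta}+\frac{L^d}{\omega}\sum_{j\ge J}h_A(2^{j-1})(1+2^{-j}t)^{-\beta}.$$
Then $k(0)\ge1$. We have $\sum_\mu(1+2^{-j}\rho(\lambda,\mu))^{-\beta}\le C2^{jd}$ and $\sum_{j\ge J-1}b_j\le2\omega$. So the row sums of $M$ are at most $K=CL^d$.

To check flatness, fix $\lambda,\nu$, and write $t=\rho(\lambda,\nu)$ and $t_\mu=\rho(\mu,\nu)$. Suppose first that $\rho(\lambda,\mu)\le(L+t)/2$. For all $j\ge J$,
$$\Big|\frac{2^j+t_\mu}{2^j+t}-1\Big|\le\min\Big(\frac12,\frac{\rho(\lambda,\mu)}{L}\Big),$$
and therefore $|k(t_\mu)-k(t)|\le C\min(1,\rho(\lambda,\mu)/L)k(t)$. For the remaining $\mu$ we have $\min(1,\rho(\lambda,\mu)/L)\ge1/2$. Choosing $j\ge J$ with $2^j\le L+t<2^{j+1}$, we also have for these $\mu$
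$$H(\lambda,\mu)\le h_A(2^{j-1})\le3^\beta\omega L^{-d}k(t).$$
By \eqref{modulus},
$$\sum_\mu H(\lambda,\mu)|k(t_\mu)-k(t)|\le C\omega k(t)+3^\beta\omega L^{-d}k(t)K\le C_1\omega k(t),$$
with $C_1$ depending only on $d,D,r,\alpha$. Hence $M$ is a $(C_1\omega,K)$-envelope. Since $\omega_J\to0$, this proves (ii).

In case (i), H\"older's inequality allows us to take
$$\omega=C\|A\|_{\cB_{r,\alpha}}2^{-J\min(\sigma,1)},$$
multiplied by $J^{1/r'}$ if $\sigma=1$. The least $J\ge1$ with $C_1\omega\le\epsilon$ satisfies $L\le CN(\kappa)$. The sequence $2^{i(\sigma+d)}(1+2^i)^{-\beta}$, $i\in\ZZ$, is summable. So \eqref{dyadic} and Young's inequality give
$$\|M\|_{\cB_{r,\alpha}}\le C\big(L^{\sigma+d}+\omega^{-1}L^d\|A\|_{\cB_{r,\alpha}}\big)\le CL^{\sigma+d}.$$
This proves \eqref{env.est}.

(iii). We may take $h$ even, and \eqref{tight} is clear. Choose $L$ so that $h_L=h\one_{\{\rho(\cdot,0)>L\}}$ has $\|h_L\|_1\le\epsilon/8$. Then choose $b>0$ with $(e^{bL}-1)\|h\|_1\le\epsilon/2$. The function
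$$k=e^{-b\rho(\cdot,0)}*\sum_{n\ge0}(4h_L/\epsilon)^{*n}$$
is even and summable, with $k(0)\ge1$ and $h_L*k\le\epsilon k/4$. Also $|k(i)-k(j)|\le(e^{bL}-1)k(i)$ if $\rho(i,j)\le L$. Hence
$$\sum_jh(i-j)|k(j)-k(i)|\le\Big(\frac\epsilon2+\frac\epsilon4+\frac\epsilon8\Big)k(i),$$
and $(k(i-j))_{i,j}$ is an $(\epsilon,\|k\|_1)$-envelope.

(iv). Choose $b>0$ with $(e^{bL}-1)\sup_\lambda\sum_\mu H(\lambda,\mu)\le\epsilon$.
\end{proof}

\section{Error bound control}\label{eb.sec}

The main result of the paper is the following comparison of error bounds for different exponents.

\begin{thm}\label{eb.thm}
Consider a convex system with an admissible matrix $A$, and let $1\le p,q\le\infty$. If $\gamma_p>0$, then $\gamma_q>0$. More precisely, if $A$ has a $(\gamma_p/2000,K)$-envelope, then
\begin{equation}\label{eb.main}
\gamma_p\le55K^{|1/p-1/q|}\gamma_q.
\end{equation}
In particular, if $\cG$ satisfies \eqref{poly} and $A\in\cB_{r,\alpha}$ with $\alpha>d/r'$, then
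\begin{equation}\label{eb.beurling}
\gamma_p\le C\,N\big(2+\|A\|_{\cB_{r,\alpha}}/\gamma_p\big)^{d|1/p-1/q|}\gamma_q.
\end{equation}
\end{thm}

The proof also shows that $S=\{0\}$ whenever $\gamma_p>0$ and $S\cap\ell^p=\{0\}$. So the equivalence of the stability inequalities \eqref{stab} is included. Before giving the proof, we examine the growth condition, the exponent and the convexity assumption.

\begin{cor}\label{growth.cor}
The graph $\cG$ has subexponential growth if and only if, for every convex system on $\cG$ with a band matrix, positivity of $\gamma_p$ is independent of $p\in[1,\infty]$.
\end{cor}

\begin{proof}
One direction follows from Theorem \ref{eb.thm} and Proposition \ref{env.prop}(iv). Conversely, suppose that $\sup_\lambda\sum_\mu e^{-b\rho(\lambda,\mu)}=\infty$ for some $b>0$. We construct disjoint finite rooted trees $U_n$ in $\cG$ with
$$\sum_{\lambda\in U_n}e^{-b\,{\rm depth}(\lambda)}\ge n.$$
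Let $U$ be the union of the trees already chosen, and let $k$ be the maximal degree of $\cG$. Take a geodesic spanning tree of a ball for which the sum exceeds $(1+k\#U)n+\#U$. Deleting $U$ lowers the sum by at most $\#U$ and leaves at most $1+k\#U$ rooted trees, in which depths have not increased. One of them can serve as $U_n$.

Define $(Ax)(\lambda)=x(\lambda)-e^{-b/2}x(\lambda^-)$ if $\lambda$ has a parent $\lambda^-$ in one of the trees, and $(Ax)(\lambda)=x(\lambda)$ otherwise. Let $\psi_\lambda=|\cdot|$. The matrix $A$ is invertible on $\ell^\infty$, so $S=\{0\}$ and $\gamma_\infty>0$. The vectors $x_n=e^{-b\,{\rm depth}/2}\one_{U_n}$ have $\|Ax_n\|_2=1$ and $\|x_n\|_2^2\ge n$. So $\gamma_2=0$.
\end{proof}

\begin{ex}\label{sharp.ex}
For $\sigma\ne1$ and $p\in\{1,\infty\}$, the estimate \eqref{eb.beurling} has the correct order for every $q$. Work on $\ZZ^d$ with $\psi_\lambda=|\cdot|$, and let $B=B(0,L)$ for a large integer $L$.

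If $\sigma<1$, let $(Ax)(0)=L^{-\sigma-d}\sum_{\mu\in B}x(\mu)$, and let the other rows vanish. Then $\|A\|_{\cB_{r,\alpha}}\asymp1$ and $\gamma_q=L^{-\sigma-d}(\#B)^{1/q'}\asymp L^{-\sigma-d/q}$.

If $\sigma>1$, take a geodesic spanning tree of $B$ rooted at $0$. Put $(Ax)(0)=x(0)/L$, put $(Ax)(\lambda)=x(\lambda)-x(\lambda^-)$ on $B\setminus\{0\}$, and put $(Ax)(\lambda)=x(\lambda)$ outside $B$. Then $\|A\|_{\cB_{r,\alpha}}\asymp1$ and $\gamma_\infty=1/(2L)$. Testing on $\one_B$ gives $\gamma_q\le CL^{-1-d/q}$.

In both cases $N(2+\|A\|_{\cB_{r,\alpha}}/\gamma_\infty)\asymp L$ and $\gamma_\infty/\gamma_q\ge L^{d/q}/C$. The transposed matrices settle the case $p=1$.
\end{ex}

\begin{ex}\label{nonconvex.ex}
Convexity cannot be omitted. On $\ZZ$, let $(Ax)(i)=(x(i),x(i+1))$, and let $\psi_i$ be the distance to $\{(0,0),(1,1)\}$. The solutions are the constants $0$ and $1$. Put $\delta=\|Rx\|_\infty$. Then $\dist_\infty(x)\le\delta$ if $\delta<1/2$, and $\dist_\infty(x)\le1+\delta\le3\delta$ otherwise. Thus $\gamma_\infty\ge1/3$. But $x=\one_{[1,n]}$ has $\|Rx\|_2=\sqrt2$ and $\dist_2(x)=\sqrt n$, so $\gamma_2=0$.
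\end{ex}

The proof of Theorem \ref{eb.thm} rests on the following self-improvement of error bounds. It uses no assumption on the growth of the graph.

\begin{lem}\label{key.lem}
Let $1\le p\le\infty$, $0<\gamma\le\gamma_p$ and $\eta=\gamma/1000$. If a weight $w$ satisfies $\|\Gamma_w\|_{\cB(\ell^p)}\le\eta$, then
\begin{equation}\label{key.eq}
\dist_{p,w}(x)\le55\gamma^{-1}\|wRx\|_p,\quad x\in\ell^p.
\end{equation}
\end{lem}

\begin{proof}
We first prove, for every such weight, the implication
\begin{equation}\label{boot}
\gamma_{p,w}\ge16\eta\quad\Longrightarrow\quad\gamma_{p,w}\ge\gamma/55.
\end{equation}

{\em Step 1: a partition of unity.} Put $\chi_j=(1-|\ln w-j|)_+$ for $j\in\ZZ$. Only finitely many of these functions are nonzero, and $j$ will run over the corresponding indices. At each vertex, only $j=\lfloor\ln w\rfloor$ and $j=\lfloor\ln w\rfloor+1$ can contribute. Hence
\begin{equation}\label{part1}
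\sum_j\chi_j=1,\quad\frac12\le\sum_j\chi_j^2\le1,\quad\sum_je^j\one_{\{\chi_j>0\}}\le4w,
\end{equation}
and $w\le3e^j$ wherever $\chi_j>0$. Moreover, for $\lambda,\mu\in V$,
\begin{align}
\sum_je^j|\chi_j(\lambda)-\chi_j(\mu)|&\le4|w(\lambda)-w(\mu)|,\label{part2}\\
\sum_je^{-j}|\chi_j(\lambda)-\chi_j(\mu)|&\le4|w(\lambda)^{-1}-w(\mu)^{-1}|,\label{part3}\\
\sum_j|\chi_j(\lambda)-\chi_j(\mu)|&\le4|w(\lambda)-w(\mu)|/w(\lambda).\label{part4}
\end{align}
To see \eqref{part2}, regard $\chi_j$ as a function of the value $t$ of $w$. For $e^i<t<e^{i+1}$ we have $\sum_je^j|\chi_j'(t)|\le(e^i+e^{i+1})/t<4$. The substitution $(t,j)\mapsto(1/t,-j)$ gives \eqref{part3}. The left side of \eqref{part4} is at most $2\min(1,u)\le4(1-e^{-u})$ with $u=|\ln w(\lambda)-\ln w(\mu)|$, which gives \eqref{part4}.

{\em Step 2: cutting and repairing.} Let $x\in\ell^p$. Choose $s\in S$ attaining $\Delta:=\dist_{p,w}(x)$, and set
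$$v=x-s,\qquad x_j=s+\chi_jv\in\ell^p.$$
By Proposition \ref{basic.prop}(ii), \eqref{part1} and \eqref{part2},
\begin{equation*}
\sum_je^jRx_j\le4wRx+4\Gamma_w(w|v|).
\end{equation*}
The unweighted error bound gives $s_j\in S$ with $\|x_j-s_j\|_p\le\gamma^{-1}\|Rx_j\|_p$. Put $Z=\max_je^j|x_j-s_j|$. Then
\begin{equation}\label{Z.est}
\begin{split}
\|Z\|_p&\le\gamma^{-1}\big\|\big(e^j\|Rx_j\|_p\big)_j\big\|_{\ell^p}\le\gamma^{-1}\Big\|\sum_je^jRx_j\Big\|_p\\
&\le4\gamma^{-1}\big(\|wRx\|_p+\eta\Delta\big).
\end{split}
\end{equation}

{\em Step 3: gluing.} Let $z=\sum_j\chi_js_j\in\ell^p$. Since
$$x-z=\Big(1-\sum_j\chi_j^2\Big)v+\sum_j\chi_j(x_j-s_j),$$
we have
\begin{equation}\label{glue1}
\|w(x-z)\|_p\le\Delta/2+3\|Z\|_p.
\end{equation}
By convexity, $\psi_\lambda$ vanishes at $\sum_j\chi_j(\lambda)(As_j)(\lambda)$. Because $\sum_j\chi_j=1$, the vector $(Az)(\lambda)$ differs from this point by
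$$\sum_\mu a(\lambda,\mu)\sum_j\big(\chi_j(\mu)-\chi_j(\lambda)\big)\big(s_j(\mu)-s(\mu)\big).$$
Insert the bound $|s_j-s|\le|v|+e^{-j}Z$, and apply \eqref{part4} to the first term and \eqref{part3} to the second. This gives $wRz\le4\Gamma_w(w|v|+Z)$. Under the hypothesis in \eqref{boot}, it follows that
\begin{equation}\label{glue2}
\dist_{p,w}(z)\le\frac{\|wRz\|_p}{16\eta}\le\frac{\Delta+\|Z\|_p}{4}.
\end{equation}
The sum of the left sides of \eqref{glue1} and \eqref{glue2} is at least $\Delta$. Hence $\Delta\le13\|Z\|_p$, and \eqref{Z.est} yields
$$\Delta\le52\gamma^{-1}\|wRx\|_p+0.052\,\Delta.$$
Since $52/0.948<55$, this proves \eqref{boot}.

{\em Step 4: continuity.} For $0\le t\le1$, the entries of $\Gamma_{w^t}$ do not exceed those of $\Gamma_w$. So \eqref{boot} applies to $w^t$. The function $u(t)=\gamma_{p,w^t}$ satisfies
$$u(t)\le(\sup w/\inf w)^{|t-t'|}u(t'),\quad t,t'\in[0,1],$$
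and is therefore continuous. We have $u(0)\ge\gamma$, and by \eqref{boot} the function $u$ omits the nonempty interval $[0.016\gamma,\gamma/55)$. Hence $u(1)\ge\gamma/55$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{eb.thm}]
Let $\gamma=\gamma_p$ and $\theta=|1/p-1/q|$. By Lemmas \ref{gamma.lem} and \ref{key.lem}, the inequality \eqref{key.eq} holds for all $w\in\cW_p$.

Suppose that $q<p$, and let $x\in\ell^q$ with $Rx\ne0$. Take the weights of Lemma \ref{extra.lem}(i) for $g=Rx$. By \eqref{key.eq}, there are $s_\delta\in S$ such that
$$\|\one_U(x-s_\delta)\|_q\le55\gamma^{-1}(K+\delta\#U)^\theta\|Rx\|_q$$
for all finite $U$. Taking singletons shows that the $s_\delta$, $\delta\le1$, are bounded in $\ell^\infty$. Letting $\delta\to0$ and using Proposition \ref{basic.prop}(i), we obtain $s\in S$ with $\|x-s\|_q\le55\gamma^{-1}K^\theta\|Rx\|_q$.

Suppose that $q>p$. First let $x\in\ell^p$, and put $\Delta=\inf_{s\in S\cap\ell^p}\|x-s\|_q$. Apply the Hahn--Banach theorem to the convex set $S\cap\ell^p$ in $\ell^q$, or in $c_0$ if $q=\infty$. It gives $z$ with $\|z\|_{q'}\le1$ and $\langle z,x-s\rangle\ge\Delta$ for all $s\in S\cap\ell^p$. With the weights of Lemma \ref{extra.lem}(ii) for $|z|$, H\"older's inequality gives $\Delta\le\dist_{p,w_\delta}(x)$. Using \eqref{key.eq} and letting $\delta\to0$, we get
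\begin{equation}\label{up}
\inf_{s\in S\cap\ell^p}\|x-s\|_q\le55\gamma^{-1}K^\theta\|Rx\|_q,\quad x\in\ell^p.
\end{equation}
For general $x\in\ell^q$, apply \eqref{up} to $\phi_nx$. By Proposition \ref{basic.prop}(iii), there are $s_n\in S\cap\ell^p$ with
$$\limsup_n\|\phi_nx-s_n\|_q\le55\gamma^{-1}K^\theta\|Rx\|_q.$$
Proposition \ref{basic.prop}(i) and Fatou's lemma now give \eqref{eb.main}. If $S\cap\ell^p=\{0\}$, the last inequality with $q=\infty$ and $x\in S$ shows that $S=\{0\}$. Finally, \eqref{eb.beurling} follows from \eqref{eb.main} and \eqref{env.est}.
\end{proof}

\section{Norm-controlled projection and pseudo-inversion}\label{proj.sec}

In this section, $P$ is the nearest point projection of $\ell^2$ onto the closed convex set $S\cap\ell^2$. It is nonlinear in general. By Theorem \ref{eb.thm}, the next result applies as soon as $\gamma_p>0$ for some $p$.

\begin{thm}\label{proj.thm}
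Consider a convex system with an admissible matrix $A$ and $\gamma_2>0$. Let $M$ be a $(\gamma_2/2000,K)$-envelope. Then, for all $x\in\ell^2$ and $1\le q\le\infty$,
\begin{align}
|x-Px|&\le110\gamma_2^{-1}M(Rx),\label{proj.pt}\\
\|x-Px\|_q&\le2K^{|1/2-1/q|}\dist_q(x).\label{proj.q}
\end{align}
\end{thm}

For Beurling algebras, $K$ and $\|M\|_{\cB_{r,\alpha}}$ are controlled by \eqref{env.est}. We record two consequences for linear problems, and then prove all three statements.

\begin{cor}\label{pinv.cor}
If an admissible matrix $A\ne0$ has closed range in $\ell^p$ for one $p\in[1,\infty]$, then it has closed range for all $p$. In this case the entries of its Moore--Penrose inverse $A^\dagger$ on $\ell^2$ satisfy
\begin{equation}\label{pinv.pt}
|A^\dagger(\lambda,\mu)|\le220\gamma_2^{-1}M(\lambda,\mu),
\end{equation}
where $\gamma_2=\|A^\dagger\|_{\cB(\ell^2)}^{-1}$ and $M$ is any $(\gamma_2/2000,K)$-envelope. If $\cG$ satisfies \eqref{poly} and $A\in\cB_{r,\alpha}$ with $\alpha>d/r'$, then
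\begin{equation}\label{pinv.norm}
\|A^\dagger\|_{\cB_{r,\alpha}}\le C\gamma_2^{-1}N\big(2+\|A\|_{\cB_{r,\alpha}}/\gamma_2\big)^{\alpha+d/r}.
\end{equation}
\end{cor}

For invertible $A$ on a graph with normal counting measure, \eqref{pinv.norm} is \cite[Theorem 5.1]{SS19}.

\begin{cor}\label{frame.cor}
Let $f_{k,i}$, $k\in\ZZ^d$, $1\le i\le n$, be functions on $\RR^d$ whose H\"older norms of some order $0<\tau<1$ satisfy
$$\|f_{k,i}\|_{C^\tau(j+[0,1]^d)}\le h(j-k),\quad j\in\ZZ^d,$$
with $h\in\ell^1(\ZZ^d)$. If the space $\{\sum_{k,i}x_{k,i}f_{k,i}:x\in\ell^p\}$ is closed in $L^p(\RR^d)$ for one $p\in[1,\infty]$, then the same is true for all $p$.
\end{cor}

\begin{proof}[Proof of Theorem \ref{proj.thm}]
We claim that
\begin{equation}\label{proj.w}
\|w(x-Px)\|_2\le2\|w(x-s)\|_2,\quad s\in S\cap\ell^2,\ w\in\cW_2.
\end{equation}
The inequalities \eqref{comm}, \eqref{key.eq} and \eqref{proj.w} are unchanged when $w$ is multiplied by a constant, so we may assume $w\le1$. Put $y=x-Px$ and $v=s-Px$. By Proposition \ref{basic.prop}(ii),
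$$R(Px+w^2v)\le\big|[A,w^2]v\big|.$$
Apply \eqref{key.eq} with the weight $1/w$, and use \eqref{comm}. We obtain $s'\in S\cap\ell^2$ with
$$\|w^{-1}(Px+w^2v-s')\|_2\le0.11\|wv\|_2.$$
The projection satisfies $\langle y,s'-Px\rangle\le0$. Therefore
$$\langle wy,wv\rangle\le\langle y,Px+w^2v-s'\rangle\le0.11\|wy\|_2\|wv\|_2.$$
It follows that $\|w(x-s)\|_2^2=\|wy-wv\|_2^2\ge(1-0.11^2)\|wy\|_2^2$, which proves \eqref{proj.w}.

Combining \eqref{proj.w} with \eqref{key.eq} gives
\begin{equation}\label{proj.res}
\|w(x-Px)\|_2\le110\gamma_2^{-1}\|wRx\|_2,\quad w\in\cW_2.
\end{equation}
So \eqref{proj.pt} follows from Lemma \ref{extra.lem}(iii). The same lemma applied to \eqref{proj.w} gives \eqref{proj.q}, once we know that
\begin{equation}\label{density}
\inf_{s\in S\cap\ell^2}\|x-s\|_q=\dist_q(x),\quad x\in\ell^2.
\end{equation}
This is clear for $q\le2$. For $q>2$, let $s\in S\cap\ell^q$. By \eqref{proj.pt} and Proposition \ref{basic.prop}(iii), $\|\phi_ns-P(\phi_ns)\|_q\to0$. Also
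$$\|x-\phi_ns\|_q\le\|(1-\phi_n)x\|_2+\|x-s\|_q.$$
Letting $n\to\infty$ proves \eqref{density}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{pinv.cor}]
Take $\psi_\lambda=|\cdot|$. By the open mapping theorem, $A$ has closed range in $\ell^p$ exactly when $\gamma_p>0$. So the first assertion follows from Theorem \ref{eb.thm}.

Here $I-P=A^\dagger A$. The matrix $A^*$ has the same $\gamma_2$ and the same envelopes as $A$, and the corresponding operator for $A^*$ is $AA^\dagger$. Apply \eqref{proj.res} to $x=A^\dagger y$, and then \eqref{proj.w} for $A^*$ with $s=0$. For $y\in\ell^2$ and $w\in\cW_2$ we get
$$\|wA^\dagger y\|_2\le110\gamma_2^{-1}\|wAA^\dagger y\|_2\le220\gamma_2^{-1}\|wy\|_2.$$
Lemma \ref{extra.lem}(iii), with $y$ supported at one vertex, gives \eqref{pinv.pt}. Then \eqref{pinv.norm} follows from \eqref{env.est}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{frame.cor}]
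Let $Q_j=j+[0,1]^d$, $X_k=\RR^n$ (or ${\mathbb C}^n$) and $Y_j=L^2(Q_j)$. Let $(Ax)(j)$ be the restriction of $\sum x_{k,i}f_{k,i}$ to $Q_j$. This matrix is admissible by Proposition \ref{env.prop}(iii). Write $\|f\|_{t,p}=\|(\|f\|_{L^t(Q_j)})_j\|_{\ell^p}$, which increases with $t$. Consider the existence of a constant $C'$ such that
\begin{equation}\label{local}
\dist_p(x)\le C'\|Ax\|_{t,p},\quad x\in\ell^p,
\end{equation}
where $S$ is the kernel of $A$. For $t=p$ this is the closedness in question, and for $t=2$ it says that $A$ has closed range in $\ell^p$. It suffices to show that \eqref{local} does not depend on $t\in[1,\infty]$.

The embedding $C^\tau(Q_0)\subset C(Q_0)$ is compact. So for each $\delta>0$ there is $C_\delta$ with $\|f\|_{L^\infty(Q_0)}\le\delta\|f\|_{C^\tau(Q_0)}+C_\delta\|f\|_{L^1(Q_0)}$. Since $Ax=A(x-s)$ for $s\in S$,
$$\|Ax\|_{\infty,p}\le\delta\sqrt n\,\|h\|_1\dist_p(x)+C_\delta\|Ax\|_{1,p}.$$
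If \eqref{local} holds for some $t$, it holds for $t=\infty$. Taking $\delta$ small, we obtain it for $t=1$, and hence for all $t$.
\end{proof}

\section{Norm-controlled iteration}\label{iter.sec}

In this section, we consider the minimization of
\begin{equation}\label{cost}
F(x)=\sum_{\lambda\in V}\Big(f_\lambda\big((Ax)(\lambda)\big)+g_\lambda\big(x(\lambda)\big)\Big).
\end{equation}
We assume that $\|A\|_{\cB(\ell^2)}\le1$, that $f_\lambda:Y_\lambda\to[0,\infty)$ is convex with $1$-Lipschitz gradient, that $g_\lambda:X_\lambda\to[0,\infty]$ is convex and lower semicontinuous, and that $f_\lambda(0)=g_\lambda(0)=0$. The set of minimizers is $S=\{x\in\ell^\infty:F(x)=0\}$, again assumed different from $\ell^\infty$. The proximal gradient map is
$$Tx=\prox_g\big(x-A^*\nabla f(Ax)\big).$$
Here $\nabla f$ and $\prox_g$ act at each vertex separately, and $\prox_{g_\lambda}(\xi)$ is the minimizer in the Moreau envelope
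$$\hat g_\lambda(\xi)=\min_{\zeta\in X_\lambda}\Big(g_\lambda(\zeta)+\frac12|\zeta-\xi|^2\Big).$$

On a finite graph, these normalizations do not restrict problems of the form \eqref{cost} that have a minimizer. The step size is absorbed by scaling, and a minimizer is moved to $0$. Then the tangent of $f_\lambda$ at $0$ is subtracted, and the corresponding linear terms are added to the $g_\lambda$, which does not change $T$. The setting includes box-constrained least squares, $\ell^1$-penalized least squares and simultaneous projection methods.

\begin{thm}\label{iter.thm}
Let $F$ be as above with $A$ admissible, and let $1\le p\le\infty$. The following statements are equivalent.
\begin{itemize}
\item[(i)] There is $c\in(0,1]$ such that $2F(x)\ge c^2\dist_2(x)^2$ for all $x\in\ell^2$.
\item[(ii)] There is $C'$ such that $\dist_p(x)\le C'\|x-Tx\|_p$ for all $x\in\ell^p$.
\item[(iii)] There is $n\ge1$ such that $\dist_p(T^nx)\le\frac12\dist_p(x)$ for all $x\in\ell^p$.
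\end{itemize}
Suppose that {\rm(i)} holds, and let $M$ be a $(c/6000,K)$-envelope of $A$. Then for every $x\in\ell^\infty$ the iterates $T^nx$ converge uniformly to some $T^\infty x\in S$, and
\begin{equation}\label{iter.pt}
|T^nx-T^\infty x|\le C_0c^{-2}e^{-c^2n/C_0}M|x-Tx|,\quad n\ge0,
\end{equation}
where $C_0$ is an absolute constant. If $x\in\ell^q$ with $1\le q\le\infty$, then also
\begin{equation}\label{iter.q}
\|T^nx-T^\infty x\|_q\le3K^{|1/2-1/q|}e^{-c^2n/C_0}\dist_q(x),\quad n\ge0.
\end{equation}
\end{thm}

For $A\in\cB_{r,\alpha}$ with $\sigma>0$, the estimates \eqref{iter.q} and \eqref{env.est} show that
$$Cc^{-2}\ln\big((2+\|A\|_{\cB_{r,\alpha}}/c)/\delta\big)$$
iterations reduce the error in the maximum norm by a factor $\delta\in(0,1)$, whatever the size of the network.

The case $n=0$ of \eqref{iter.pt} describes sensitivity. Let $\cG$ be finite and let $A$ have bandwidth $L$. Suppose that $x$ minimizes another cost that differs from $F$ only in the functions $f_\lambda,g_\lambda$ with $\lambda\in U$. Then $x-Tx$ vanishes at distance greater than $L$ from $U$. By Proposition \ref{env.prop}(iv), $F$ has a minimizer whose difference from $x$ decays exponentially away from $U$.

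For the proof we use a standard inequality \cite[Theorem 18.15]{BC}. If $u$ is a convex function on a Hilbert space with $1$-Lipschitz gradient, then
$$u(y')\ge u(y)+\langle\nabla u(y),y'-y\rangle+\frac12|\nabla u(y')-\nabla u(y)|^2.$$
If moreover $u\ge0$ and $u(y_0)=0$, it follows that
\begin{equation}\label{smooth}
|\nabla u(y)|^2\le2u(y),\qquad2\langle\nabla u(y),y-y_0\rangle\ge2u(y)+|\nabla u(y)|^2.
\end{equation}
In particular, $\sqrt{2u}$ is $1$-Lipschitz. We also recall that $\hat g_\lambda$ is convex, with $1$-Lipschitz gradient $I-\prox_{g_\lambda}$ \cite[Chapter 12]{BC}. It satisfies $0\le\hat g_\lambda\le g_\lambda$ and has the same zeros as $g_\lambda$.

\begin{proof}[Proof of Theorem \ref{iter.thm}]
Consider the convex system with matrix $x\mapsto(Ax,x)$ and
$$\psi_\lambda(y,\xi)=\big(2f_\lambda(y)+2\hat g_\lambda(\xi)\big)^{1/2}.$$
Its solution set is $S$, and its matrix has the same envelopes as $A$. Below, $R$ and $\gamma_p$ refer to this system.

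{\em Either of {\rm(ii)} and {\rm(iii)} implies {\rm(i)}.} Let $y=x-A^*\nabla f(Ax)$. By \eqref{smooth},
$$|\nabla f(Ax)|\le Rx\quad{\rm and}\quad|y-Tx|\le\sqrt{2\hat g(y)}\le Rx+|x-y|.$$
So $\|x-Tx\|_p$ and $\|RTx\|_p$ are bounded by constant multiples of $\|Rx\|_p$. By induction, the same holds for $\|x-T^nx\|_p$ with any fixed $n$. Under (iii) we have $\dist_p(x)\le2\|x-T^nx\|_p$. Thus either hypothesis gives $\gamma_p>0$, and $\gamma_2>0$ by Theorem \ref{eb.thm}. Since $\|Rx\|_2^2\le2F(x)$, statement (i) follows.

The estimates \eqref{iter.pt} and \eqref{iter.q} imply (ii) and (iii) respectively. It remains to derive them from (i).

{\em The error bound.} Let $x\in\ell^2$ and $z=\prox_gx$. Then
$$\|Rx\|_2^2=2\sum_\lambda\Big(f_\lambda((Ax)(\lambda))+g_\lambda(z(\lambda))\Big)+\|x-z\|_2^2.$$
As $\sqrt{2f_\lambda}$ is $1$-Lipschitz, $\sqrt{2F(z)}\le\|Rx\|_2+\|A(x-z)\|_2\le2\|Rx\|_2$. Hence $\dist_2(x)\le(1+2/c)\|Rx\|_2$, so that $\gamma_2\ge\gamma:=c/3$. Put $\eta=\gamma/1000$. For all $w\in\cW_2$ we now have \eqref{key.eq}, and we have \eqref{comm} with $2\epsilon=\eta$.

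{\em One step in a weighted norm.} Fix $w\in\cW_2$, $x\in\ell^2$ and $s\in S\cap\ell^2$. Put $v=x-s$, $\xi=\nabla f(Ax)$, $y=x-A^*\xi$, and
$$G_1=\|w\sqrt{2f(Ax)}\|_2,\quad G_2=\|w\sqrt{2\hat g(y)}\|_2,\quad G(x)=(G_1^2+G_2^2)^{1/2}.$$
By \eqref{smooth}, $\|w\xi\|_2\le G_1$ and $2\langle w^2\xi,Av\rangle\ge G_1^2+\|w\xi\|_2^2$. Using \eqref{comm}, we obtain
\begin{align*}
\|w(y-s)\|_2^2&=\|wv\|_2^2-2\langle w^2\xi,Av\rangle-2\langle\xi,[A,w^2]v\rangle+\|wA^*\xi\|_2^2\\
&\le\|wv\|_2^2-G_1^2+4\eta G_1\|wv\|_2+(2\eta+\eta^2)G_1^2.
\end{align*}
Since $Tx=y-\nabla\hat g(y)$, \eqref{smooth} also gives $|Tx-s|^2\le|y-s|^2-2\hat g(y)$ pointwise. Therefore
\begin{equation}\label{step}
\|w(Tx-s)\|_2^2\le\|w(x-s)\|_2^2-0.99\,G(x)^2+4\eta G(x)\|w(x-s)\|_2.
\end{equation}
Furthermore, $\|wRx\|_2^2\le G_1^2+(G_2+(1+\eta)G_1)^2\le4G(x)^2$. So by \eqref{key.eq},
\begin{equation}\label{step.eb}
\dist_{2,w}(x)\le110\gamma^{-1}G(x).
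\end{equation}

{\em Iteration in $\ell^2$.} Write $x_n=T^nx$ and $\Delta_n=\dist_{2,w}(x_n)$. Apply \eqref{step} to $x_n$, with $s$ attaining $\Delta_n$. By \eqref{step.eb}, $4\eta\Delta_n\le0.44\,G(x_n)$, and so $\Delta_{n+1}^2\le\Delta_n^2-G(x_n)^2/2$. Using \eqref{step.eb} twice more, we get
\begin{equation}\label{decrease}
\Delta_n-\Delta_{n+1}\ge\frac{\gamma}{440}G(x_n)\ge\frac{\gamma^2}{48400}\Delta_n.
\end{equation}
With $\vartheta=1-\gamma^2/48400$, this implies
\begin{equation}\label{rate}
\Delta_n\le\vartheta^n\Delta_0\quad{\rm and}\quad\Delta_0\le48400\gamma^{-2}\|w(x-Tx)\|_2.
\end{equation}
Now keep $s$ attaining $\Delta_n$ fixed. By \eqref{step},
$$\|w(x_{k+1}-s)\|_2\le\|w(x_k-s)\|_2+2\eta G(x_k),$$
while $\sum_{k\ge n}2\eta G(x_k)\le0.88\,\Delta_n$ by \eqref{decrease}. Thus
\begin{equation}\label{cauchy}
\|w(x_k-x_n)\|_2\le3\vartheta^n\dist_{2,w}(x),\quad k\ge n.
\end{equation}
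In particular, $x_n$ converges in $\ell^2$ to an element of $S$. Since $w\in\cW_2$ is arbitrary, we may apply Lemma \ref{extra.lem}(iii) to \eqref{cauchy}. Together with \eqref{rate} and \eqref{density}, it gives for $k\ge n$
\begin{equation}\label{both}
\begin{split}
|T^kx-T^nx|&\le3\cdot48400\gamma^{-2}\vartheta^nM|x-Tx|,\\
\|T^kx-T^nx\|_q&\le3K^{|1/2-1/q|}\vartheta^n\dist_q(x).
\end{split}
\end{equation}

{\em General initial vectors.} Let $x\in\ell^\infty$, and apply \eqref{both} to $\phi_jx$. The maps $T$, $R$ and $M$ preserve bounded pointwise convergence. Letting $j\to\infty$ therefore gives the first inequality in \eqref{both} for $x$. If $x\in\ell^q$ and $s\in S\cap\ell^q$, then
$$\dist_q(\phi_jx)\le\|x-s\|_q+\gamma_q^{-1}\|R(\phi_js)\|_q.$$
Here $\gamma_q>0$ by Theorem \ref{eb.thm}, and the last term tends to $0$ by Proposition \ref{basic.prop}(iii). By Fatou's lemma, the second inequality in \eqref{both} also holds for $x$.

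In particular, $T^nx$ converges uniformly to some $T^\infty x$. We know that $T^\infty(\phi_jx)\in S$ and $\dist_\infty(\phi_jx)\le\|x\|_\infty$. So \eqref{both} bounds $\|RT^n(\phi_jx)\|_\infty$ by a multiple of $\vartheta^n$ that is independent of $j$. Letting $j\to\infty$ and then $n\to\infty$ shows that $T^\infty x\in S$. Finally, letting $k\to\infty$ in \eqref{both} proves \eqref{iter.pt} and \eqref{iter.q}.
\end{proof}

\end{document}
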